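\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wt}[1]{\widetilde{#1}}

\begin{document}

\title{On wall crossing for moduli stacks of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14J10, 14D23, 14B07, 14J45}

\keywords{Stable pairs, K-moduli, wall crossing, K-flatness, non-reduced moduli}


\begin{abstract}
The wall-crossing theorems for moduli of pairs $(X,\sum a_iD_i)$ say that, once nilpotents are discarded, the moduli space is constant on each of finitely many chambers of coefficients. We prove that the moduli stacks themselves admit no such decomposition, both for klt stable surfaces and for K-stable log del Pezzo surfaces. For a nodal cubic surface marked with six lines, the local ring of the stack determines the six coefficients up to order and scale. We also prove that every algebraic family of nilpotent thickenings defined over $\mb{Q}$ occurs, up to smooth factors, at a single marked stable surface as its coefficients vary.
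\end{abstract}

\maketitle

\section{Introduction}

We work over $\mb{C}$. Fix a vector $a=(a_1,\dots,a_r)$ of rational numbers in $(0,1]$. A \emph{marked pair} is a projective variety $X$ with effective integral divisors $D_1,\dots,D_r$, which may have common components. Its boundary is $\Delta=\sum a_iD_i$. It is \emph{stable} if $(X,\Delta)$ is semi-log canonical and $K_X+\Delta$ is ample.

Koll\'ar defined families of stable pairs over an arbitrary base $S$ (see \cite{K19} and \cite[\S 8.2]{K23}). Such a family is a flat projective morphism $X_S\to S$ with K-flat relative Mumford divisors $D_{i,S}$, such that the fibers are stable and $K_{X_S/S}+\Delta_S$ is $\mb{Q}$-Cartier. One also asks that $\omega^{[m]}_{X_S/S}(m\Delta_S)$ be flat and commute with base change whenever all the $ma_i$ are integers. For fixed dimension and volume, these families form a proper Deligne--Mumford stack $\mc{K}_a$. Taking K-semistable log Fano fibers instead gives the K-moduli stack of marked pairs, which is of finite type (see \cite{LXZ, LZ1}).

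For curves, Hassett \cite{Has} showed that the space of coefficients is divided into finitely many chambers on each of which $\mc{K}_a$ is constant. In higher dimension, Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP} proved this for the \emph{seminormalization} of the closure of a locus of klt pairs. Meng and Zhuang \cite[Theorem 1.2]{MZ} extended it to log canonical pairs and replaced the seminormalization by the \emph{reduced} closure. For K-moduli, Liu and Zhou \cite[Theorem 1.3]{LZ2} obtained finitely many semi-algebraic chambers under boundedness hypotheses, again for the \emph{reduced} stacks. Non-reduced bases are set aside at the end of \cite[\S 2]{ABIP}, where it is observed that it is unclear whether the wall-crossing constructions respect Koll\'ar's conditions. This leaves the following problem.

\begin{ques}
Is there a finite chamber decomposition for the moduli stacks with their natural scheme structure, at least along the locus of klt pairs? If not, how can that structure depend on the coefficients?
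\end{ques}

We show that there is no such decomposition, even for surfaces and even up to abstract isomorphism. Call $a\in\mb{Q}_{>0}^6$ \emph{admissible} if no sum $\sum\pm a_i$ vanishes and $m\sum a_i$ is even, where $m$ is the least common denominator of the $a_i$. Fractions with even numerator and odd denominator show that admissible vectors are dense. Put
\[
A_a:=\mb{C}[s_1,\dots,s_6]\big/\bigl(s_1^2-s_2^2,\ \dots,\ s_1^2-s_6^2,\ a_1s_1+\dots+a_6s_6\bigr).
\]
For admissible $a$ this is a local complete intersection algebra of length $32$. As in \cite{Vak}, two complete local $\mb{C}$-algebras have the same \emph{singularity type} if they become isomorphic after adjoining formal variables to each. The singularity type of a stack at a point is that of a versal deformation ring.

\begin{thm}[see \S\ref{sec-cubic}]\label{th1}
Let $X\subset\mb{P}^3$ be a cubic surface whose only singularity is one node. Let $L_1,\dots,L_6$ be the lines on $X$ through the node, and let $B$ be a general quadric section. There is an $\varepsilon>0$ such that, for all rational $a\in(0,\varepsilon)^6$, the pair $(X,\sum a_iL_i+\frac34B)$ is klt and stable, and $(X,\sum a_iL_i)$ is a K-stable log Fano pair.

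Let $\mc{M}_a$ denote throughout either the stack of stable pairs containing the first pair, or the K-moduli stack containing the second. For admissible $a,a'\in(0,\varepsilon)^6$ the following hold.
\begin{enumerate}
\item At every $\mb{C}$-point of a neighbourhood of $[X]$, the stack $\mc{M}_a$ has the singularity type of $A_a$.
\item The stacks $\mc{M}_a$ and $\mc{M}_{a'}$ have the same singularity type at $[X]$ if and only if $a'$ is proportional to a permutation of $a$.
\item For fixed $a$, the vectors $a'$ with $\mc{M}_{a'}\cong\mc{M}_a$ lie on finitely many lines through the origin.
\end{enumerate}
In particular, every non-empty open subset of $(0,\varepsilon)^6$ gives infinitely many pairwise non-isomorphic moduli stacks.
\end{thm}

Our second result concerns the second half of the question. It shows that the nilpotent structure can follow any prescribed algebraic family.

\begin{thm}[see \S\ref{sec-univ}]\label{th2}
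Let $T$ be an affine scheme of finite type over $\mb{Q}$, let $o\in T(\mb{C})$, and let $Z\subset T\times\mb{A}^n_{\mb{Q}}$ be a closed subscheme defined by a nilpotent ideal. For $a\in\mb{Q}^n$ denote by $Z_a\subset T$ its fiber. Then there are a projective surface $X$ with normal crossing singularities, divisors $D_1,\dots,D_r$ on $X$, and an affine-linear map $c:\mb{Q}^n\to\mb{Q}^r$ with the following property. For every rational $a\in(0,1]^n$ the pair $(X,\sum c_i(a)D_i)$ is stable, and at this point $\mc{K}_{c(a)}$ has the singularity type of $Z_a\otimes\mb{C}$ at $o$.
\end{thm}

For example, take $T=\Spec\mb{Q}[x]/(x^2)$ and $Z=\{P(a)x=0\}$, where $P$ is any rational polynomial. Then the moduli stack is smooth at the given surface when $P(a)\ne0$, and non-reduced there when $P(a)=0$. Unlike those of Theorem \ref{th1}, the surfaces of Theorem \ref{th2} are not normal.

Both theorems come from the fact that, over an Artinian base, one combination of the $D_i$ can be Cartier while another is not, although both are Cartier on the closed fiber. We compute this condition to all orders at a node and at a normal crossing point. All the marked divisors turn out to be flat over the base, so the failure of wall crossing is not caused by the difference between flatness and K-flatness.

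We mention the closest earlier results. Altmann and Koll\'ar \cite{AK} showed that different base change conditions on the powers of $\omega_X$ give different infinitesimal structures on the moduli of stable surfaces. Dan \cite{Dan} showed that varying the coefficients in a combination of two coplanar lines puts infinitely many scheme structures on one Noether--Lefschetz locus. The equation $s^2=t$ at a node is a classical source of non-reduced moduli, due to Burns and Wahl \cite{BW} and Catanese \cite{Cat}. For $n=0$, Theorem \ref{th2} is a form of Vakil's Murphy's law \cite{Vak}. The encoding of $T$ in \S\ref{sec-conf} is a variant of the von Staudt--Mn\"ev construction (see \cite{LV, Shor}).

\section{Proofs of the main theorems}

Throughout, $(R,\fm)$ is an Artinian local $\mb{C}$-algebra with residue field $\mb{C}$. A subscript $R$ denotes a deformation over $R$.

\subsection{Divisors over Artinian rings}\label{sec-div}

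Let $X$ be a reduced Cohen--Macaulay projective surface and let $X_R$ be a flat projective deformation. A \emph{relative Mumford divisor} $D_R\subset X_R$ is the closure of a relative Cartier divisor on the complement of finitely many points, such that $X$ is smooth at its generic points. Sums and fibers of such divisors are formed on that complement and then closed up. We use the following facts from \cite[Definition 2 and Paragraph 5]{K19}.
\begin{enumerate}
\item[(K1)] If $D_R$ is flat over $R$, then it is K-flat.
\item[(K2)] A K-flat divisor is relative Cartier at the smooth points of $X$.
\item[(K3)] Let $D_R$ be K-flat with reduced fiber $D$. Let $\pi:X_R\to\mb{P}^2_R$ be finite, \'etale at the generic points of $D$, and birational from $D$ to $\pi(D)$. Then the scheme-theoretic image of $D_R$ is a relative Cartier divisor.
\end{enumerate}

The next two lemmas belong to Koll\'ar's theory (compare \cite{K19} and \cite[Chapter 7]{K23}). We prove them in the form that we need.

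\begin{lem}\label{lem-flat}
If $D_R$ is K-flat and its fiber $D$ is reduced and smooth at a point $p$, then $D_R$ is smooth over $R$ at $p$.
\end{lem}

\begin{proof}
Embed $X_R$ in $\mb{P}^N_R$ and choose general coordinates with $p=(1:0:\dots:0)$. Put $u_j=x_j/x_0$. Each projection $\pi_j=(x_0:x_1:x_j)$, for $2\le j\le N$, satisfies the hypotheses of (K3). Moreover $\pi_j(D)$ is smooth at $\pi_j(p)$, with local parameter $u_1$. Thus $\pi_j(D_R)$ is a relative Cartier divisor with fiber $\pi_j(D)$, and its formal germ is a graph $u_j=\phi_j(u_1)$ with $\phi_j\in R[[u_1]]$.

It follows that $R[[u_1]]\to\widehat{\mo}_{D_R,p}$ is surjective. As $D_R$ is generically flat with reduced fiber, both rings have the same length at their minimal prime. The kernel is therefore killed by a power of $u_1$, so it is zero.
\end{proof}

\begin{lem}\label{lem-pic}
Let $\mo_R$ be a flat Noetherian local $R$-algebra whose fiber is Cohen--Macaulay of dimension two. Let $U_R$ and $U$ be the punctured spectra of $\mo_R$ and of its fiber. Then $H^1(U_R,\mo)$ is a free $R$-module whose formation commutes with passing to quotients of $R$, and the logarithm gives an isomorphism
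\[
\ker(\Pic U_R\to\Pic U)\cong\fm\cdot H^1(U_R,\mo).
\]
\end{lem}

\begin{proof}
Let $f,g\in\mo_R$ lift a system of parameters of the fiber. Then
\[
H^1(U_R,\mo)=\varinjlim\mo_R/(f^k,g^k).
\]
Each term is flat over $R$, so the limit is flat, and hence free. The same formula gives $H^1(U_R,M\otimes_R\mo)=M\otimes_RH^1(U_R,\mo)$ for every $R$-module $M$.

Units on $U$ extend over the closed point, and so they lift to $U_R$. The kernel in the statement is therefore $H^1(U_R,1+\fm\mo)$. The logarithm identifies this group with $H^1(U_R,\fm\mo)$.
\end{proof}

A relative Mumford divisor is Cartier at $p$ exactly when its line bundle on the punctured spectrum at $p$ is trivial. This can be tested after completion. The kernel in Lemma \ref{lem-pic} is torsion free, so we obtain:
\begin{equation}\label{eq-root}
\text{if $D$ and a positive multiple of $D_R$ are Cartier at $p$, then so is $D_R$.}
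\end{equation}

For all the pairs whose deformations we compute, $X$ is Gorenstein and $m\Delta$ is Cartier whenever $m$ clears the denominators of the coefficients. By \eqref{eq-root}, the $\mb{Q}$-Cartier condition and the base change condition of the introduction are then both equivalent to the following one: \emph{$m\Delta_R$ is Cartier for one, hence for every, such $m$.} The remaining conditions on a family over $R$ are K-flatness and conditions on the closed fiber.

\subsection{Cartier divisors at nodes and at normal crossings}

\begin{prop}\label{prop-node}
Let $t\in\fm$ and $X_R=\Spec R[[x,y,z]]/(xy-z^2+t)$. Let $L_1,\dots,L_r\subset X_R$ be curves of the form $x=\xi_i(y)$, $z=\zeta_i(y)$, where $\xi_i,\zeta_i\in R[[y]]$ have constant terms in $\fm$. Put $s_i:=\zeta_i(0)$. Then $s_i^2=t$. If $m_1,\dots,m_r$ are positive integers with even sum, then
\[
\sum m_iL_i\ \text{ is Cartier}\quad\Longleftrightarrow\quad\sum m_is_i=0 .
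\]
\end{prop}

\begin{proof}
We have $y\xi_i=\zeta_i^2-t$. Setting $y=0$ gives $s_i^2=t$. Put $\Gamma_i=\{y=0,\ z=s_i\}$. The zero scheme of $z-\zeta_i(y)$ on $X_R$ is
\[
\Spec R[[x,y]]\big/\bigl(y(x-\xi_i(y))\bigr),
\]
so $L_i+\Gamma_i$ is principal. Write $\sum m_i=2k$. We must decide when the divisor
\[
\Gamma:=\sum m_i\Gamma_i-k\operatorname{div}(y)
\]
is principal on the punctured spectrum $U_R=\{x\ne0\}\cup\{y\ne0\}$.

On $\{y\ne0\}$ the divisor $\Gamma$ is zero. On $\{x\ne0\}$ we have $y=(z-s_i)(z+s_i)/x$, so $\Gamma_i$ has equation $z-s_i$, and $\Gamma$ has equation
\[
g=\frac{\prod(z-s_i)^{m_i}}{(z^2-t)^k}.
\]
On the overlap $z$ is a unit and $g\equiv1$ modulo $\fm$. Using $s_i^2=t$, we find
\[
\log g=\sum_i m_i\Bigl(\log\bigl(1-\tfrac{s_i}{z}\bigr)-\tfrac12\log\bigl(1-\tfrac{s_i^2}{z^2}\bigr)\Bigr)
=-\Bigl(\sum_i m_is_i\Bigr)\theta,
\]
where $\theta=\sum_{j\ge0}t^j/\bigl((2j+1)z^{2j+1}\bigr)$ is a finite sum.

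Modulo $\fm$, the \v{C}ech class of $\theta$ is that of $1/z$. This class is non-zero. Indeed, on the double cover $x=u^2$, $y=v^2$, $z=uv$, the function $1/(uv)$ does not lie in $\mb{C}[[u,v]][u^{-1}]+\mb{C}[[u,v]][v^{-1}]$. Hence $\theta$ has zero annihilator in the free module $H^1(U_R,\mo)$, and Lemma \ref{lem-pic} gives the result.
\end{proof}

The next statement is the infinitesimal form of the usual requirement that the differents agree on the two sides of a double curve.

\begin{prop}\label{prop-nc}
Let $X_R=\Spec R[[x,y,w]]/(xy)$. Consider curves
\[
D_j^+=\{y=0,\ w=P_j(x)\},\qquad D_j^-=\{x=0,\ w=Q_j(y)\},
\]
where $p_j:=P_j(0)$ and $q_j:=Q_j(0)$ lie in $\fm$. For positive integers $m_j$ the following are equivalent.
\begin{enumerate}
\item The divisor $\sum m_j(D_j^++D_j^-)$ is Cartier.
\item The divisors $\sum m_jD_j^+$ and $\sum m_jD_j^-$ on the two branches cut out the same divisor on the double curve $\{x=y=0\}$.
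\item We have $\sum m_j(p_j^k-q_j^k)=0$ for all $k\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
By uniqueness in Weierstrass preparation, (2) says that
\[
\prod(w-p_j)^{m_j}=\prod(w-q_j)^{m_j}.
\]
This is equivalent to (3) by Newton's identities. If it holds, the functions $\prod(w-P_j)^{m_j}$ and $\prod(w-Q_j)^{m_j}$ on the two branches glue to an equation for the divisor in (1). Conversely, an equation for that divisor restricts on each branch to the corresponding product times a unit. Restricting further to the double curve gives (2).
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{sec-cubic}

Write $X=\{x_0F_2+F_3=0\}$, where $F_2,F_3$ are forms in $x_1,x_2,x_3$. The smooth conic $F_2=0$ meets the cubic $F_3=0$ transversally in six points, and the $L_i$ are the cones over these points. In particular $\sum L_i\sim-2K_X$. On the blow-up $\wt X$ of the node, the strict transforms of the $L_i$ are disjoint $(-1)$-curves, transversal to the exceptional curve. It follows that $(X,\frac13\sum L_i)$ is log canonical.

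\begin{lem}\label{lem-stable}
If $\eta:=\max a_i$ is small enough, then $(X,\sum a_iL_i+\frac34B)$ is klt and stable, and $(X,\sum a_iL_i)$ is a K-stable log Fano pair.
\end{lem}

\begin{proof}
The $L_i$ are $\mb{Q}$-Cartier, $(X,\frac34B)$ is klt, and $K_X+\frac34B$ and $-K_X$ are ample. So only K-stability needs proof.

A cubic surface with one node is K-stable \cite{OSS}. Hence its stability threshold $\delta(X)=\inf_E A_X(E)/S_X(E)$ is greater than $1$ \cite{LXZ}. Here $E$ runs over the prime divisors over $X$, the number $A_X(E)$ is the log discrepancy, and
\[
S_X(E)=\vol(-K_X)^{-1}\int_0^\infty\vol(-K_X-\lambda E)\,d\lambda .
\]
Put $\Delta=\sum a_iL_i$. Since $(X,\frac13\sum L_i)$ is log canonical, $A_{X,\Delta}\ge(1-3\eta)A_X$. Since $0\le\Delta\le\eta\sum L_i$, we have $\vol(-K_X-\Delta)\ge(1-2\eta)^2\vol(-K_X)$, and so $S_{X,\Delta}\le(1-2\eta)^{-2}S_X$. Therefore
\[
\delta(X,\Delta)\ge(1-3\eta)(1-2\eta)^2\delta(X),
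\]
which exceeds $1$ for small $\eta$.
\end{proof}

Let $P=\mb{P}^{19}$ be the space of cubic surfaces. Let $F\to P$ be the scheme of pairs consisting of a cubic and a line on it. It is a $\mb{P}^{15}$-bundle over the Grassmannian of lines, so it is smooth of dimension $19$. Let $W$ be the sixfold fiber product of $F$ over $P$.

By the Morse lemma with parameters, the universal cubic has formal equation $xy-z^2+t=0$ at the node, for some $t\in\widehat{\mo}_{P,X}$. Since there are cubic forms not vanishing at the node, $t$ is part of a regular system of parameters $t,v_1,\dots,v_{18}$. After a general linear change preserving $xy-z^2$, the function $y$ is a local parameter on each $L_i$. Proposition \ref{prop-node} then attaches an element $s_i$ to every deformation of $(X,L_i)$, compatibly with base change. This defines $s_i\in\widehat{\mo}_{F,(X,L_i)}$ with $s_i^2=t$.

\begin{lem}\label{lem-flag}
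The completed local ring of $W$ at $(X,L_1,\dots,L_6)$ is
\[
\mb{C}[[s_1,\dots,s_6,v_1,\dots,v_{18}]]\big/(s_1^2-s_2^2,\dots,s_1^2-s_6^2).
\]
\end{lem}

\begin{proof}
It suffices to show that $s_i,v_1,\dots,v_{18}$ are regular parameters of $F$ at $(X,L_i)$. Take a tangent vector on which they all vanish. Then $t=s_i^2$ vanishes too, so the vector is a first order deformation of $L_i$ in the fixed surface $X$.

As $s_i=0$, this deformation is given near the node by $z=y\phi(y)$ and $x=y\phi(y)^2$ for some $\phi$. The ideal $(x,y,z)$ restricts on it to the invertible ideal $(y)$, so it lifts to $\wt X$. A $(-1)$-curve has no first order deformations. Hence the tangent vector is zero.
\end{proof}

\begin{lem}\label{lem-torelli}
For admissible $a,a'$, the algebras $A_a$ and $A_{a'}$ have the same singularity type if and only if $a'$ is proportional to a permutation of $a$.
\end{lem}

\begin{proof}
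The condition is clearly sufficient. The degree one part of $A_a$ is spanned by $s_1,\dots,s_6$, with the single relation $\sum a_is_i=0$. Any five of the $s_i$ are independent. The quadratic relations of $A_a$ form the space
\[
Q_a=\Bigl\{\sum\mu_is_i^2\ :\ \sum\mu_i=0\Bigr\}.
\]
If some $\mu_i$ is zero, the rank of $\sum\mu_is_i^2$ is the number of non-zero $\mu_i$. Otherwise the quadric is the restriction to a hyperplane of a form of rank $6$, and its rank is at least $4$. Thus the six squares are linearly independent quadrics, and the elements of rank $2$ in $Q_a$ are the non-zero multiples of the $s_i^2-s_j^2$. These determine the planes $\langle s_i,s_j\rangle$. The non-zero intersections of two distinct such planes are the six lines $\langle s_i\rangle$.

Adjoining variables changes neither the space of quadratic relations nor the ranks. So if the singularity types agree, the induced isomorphism of associated graded rings sends $s_i$ to $\lambda_is'_{\sigma(i)}$, for a permutation $\sigma$ and non-zero scalars $\lambda_i$. It sends $s_i^2-s_j^2$ into $Q_{a'}$, so all the $\lambda_i^2$ are equal. Comparing the linear relations shows that $(\lambda_ia_i)_i$ is proportional to $(a'_{\sigma(i)})_i$. Taking absolute values finishes the proof.
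\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $\varepsilon$ by Lemma \ref{lem-stable}, and let $a$ be admissible. If all $ma_i$ are integers, their sum is even. So $\sum ma_iL_i$ is Cartier on $X$, and the criterion at the end of \S\ref{sec-div} applies.

Consider a deformation of $[X]$ in $\mc{M}_a$ over $R$. Since $H^1(\mo_X(1))=0$, the sections of $\omega_{X_R/R}^{-1}$ form a free $R$-module of rank $4$, compatibly with base change. A basis embeds $X_R$ as a cubic in $\mb{P}^3_R$. By Lemma \ref{lem-flat}, the $L_{i,R}$ are flat, so they are lines over $R$. We thus get an $R$-point of $W$.

Conversely, by (K1) and Proposition \ref{prop-node}, an $R$-point of $W$ satisfies the conditions on the $L_{i,R}$ exactly when $\sum a_is_i=0$. In the case of stable pairs we must also deform $B$. It avoids the node, so $B_R$ is Cartier by (K2). As $H^1(\mo_X)=H^1(\mo_X(2))=0$, it is cut out by an arbitrary lift of the quadric, which only adds free parameters.

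Bases lift along surjections of Artinian rings, so forgetting the embedding is formally smooth. By Lemma \ref{lem-flag}, a versal deformation ring of $\mc{M}_a$ at $[X]$ is therefore a power series ring over $A_a$. The same argument applies to every point of $\mc{M}_a$ given by a one-nodal cubic, its six lines through the node and, if present, a quadric section avoiding the node.

Such embedded data form a smooth variety $\Omega$, of dimension $18$, or $18+9$ if the quadric is present. On the completion of $\Omega$ we have $t=0$, hence $s_i=0$ for all $i$. By dimension, this completion is the reduction of the versal germ just found. Hence $\Omega\to(\mc{M}_a)_{\mathrm{red}}$ is smooth, and its image is open. This proves (1). Part (2) now follows from Lemma \ref{lem-torelli}.

Finally, suppose that $\mc{M}_{a'}\cong\mc{M}_a$. By (1), the stack $\mc{M}_a$ has a non-empty open substack on which the singularity type is constantly that of $A_{a'}$. Different types give disjoint open substacks. As $\mc{M}_a$ has finitely many irreducible components, only finitely many types arise in this way. Lemma \ref{lem-torelli} gives (3).
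\end{proof}

\begin{rem}
An automorphism of $X$ preserving each $L_i$ is linear. It acts trivially on the plane of lines through the node, to which $X$ is birational, so it is the identity. Thus Theorem \ref{th1} also holds for the coarse moduli spaces of stable pairs and for the K-moduli spaces.

The proof also shows that, if admissible $a$ and $a'$ are not proportional, some family over the dual numbers belongs to $\mc{M}_a$ and not to $\mc{M}_{a'}$. So there is no reduction morphism $\mc{M}_a\to\mc{M}_{a'}$ which preserves the marked family near $[X]$.
\end{rem}

\subsection{Configurations on a quadric}\label{sec-conf}

Let $T$ be an affine scheme of finite type over $\mb{Q}$ and let $o\in T(\mb{C})$. Fix a finite list of regular functions $h$ on $T$, with repetitions allowed, such that $h(o)\ne0,1$. We construct a marked rational surface whose deformations encode $T$ and these functions.

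\begin{lem}\label{lem-staudt}
There is a closed embedding of $T$ in an affine space such that each $h$ is a coordinate and $T$ is defined by equations of the following two kinds, in which each of $x,y,u$ is a coordinate or the constant $1$:
\begin{enumerate}
\item $x+y=u$, with $x(o),y(o),u(o)\ne0$;
\item $xy=u$, with $x(o)\ne0,1$ and $y(o)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose generators $x_i$ of $\mo(T)$, including the functions $h$, and finitely many defining relations, all of degree at most $d$ for some $d\ge1$. Put $u_i=x_i+K$. We take the integer $K$ so large that every monomial of degree between $1$ and $d$ in the $u_i(o)$ has real part greater than $1$.

Rewrite each relation in the $u_i$, clear denominators, move negative terms across, and add $2$ to both sides. It then reads $P=Q$, where $P$ and $Q$ are sums of at least two monomials with coefficient $1$. Introduce a coordinate for each monomial of degree between $2$ and $d$, by an equation of kind (2). Introduce a coordinate for each partial sum of $P$ and of $Q$, by an equation of kind (1). The relation becomes $P\cdot1=Q$, which is of kind (2). Finally introduce $2,3,\dots,K$ by repeatedly adding $1$, and recover $h=x_i$ from the equation $h+K=u_i$.
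\end{proof}

Equations (1) and (2) are respectively equivalent to the projective equivalences
\begin{equation}\label{eq-cr}
(\infty,0,x,u)\sim(\infty,u,y,0),\qquad(\infty,0,1,x)\sim(\infty,0,y,u).
\end{equation}
At $o$, each of these quadruples has four distinct entries.

We now build a configuration of labelled curves and points on $S=\mb{P}^1_z\times\mb{P}^1_w$. Curves with different labels may coincide. Start with the vertical lines $V_\infty,V_0,V_1$ at $z=\infty,0,1$, and a line $V_x=\{z=x(o)\}$ for each coordinate $x$ of Lemma \ref{lem-staudt}. Take also the horizontal lines $H_\infty,H_0,H_1$ at $w=\infty,0,1$, and a line $H_h=\{w=h(o)\}$ for each $h$ in the list. Call the lines $H_h$ \emph{special}.

Let $\alpha$ be a quadruple of distinct vertical lines and $\beta$ a quadruple of horizontal lines with the same cross-ratio. To \emph{link} them means to add the four points $\alpha_k\cap\beta_k$ and the smooth $(1,1)$-curve $G$ through these points. The $k$-th point is \emph{assigned} to $\alpha_k$, $\beta_k$ and $G$. We complete the configuration in three steps. Each new quadruple is chosen general among those with the required cross-ratio.
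\begin{enumerate}
\item[(a)] For each equation, let $\alpha,\alpha'$ be the two vertical quadruples given by \eqref{eq-cr}. Add a vertical quadruple $\alpha''$ and horizontal quadruples $\beta,\beta'$. Link $(\alpha,\beta)$, $(\alpha'',\beta)$, $(\alpha'',\beta')$ and $(\alpha',\beta')$.
\item[(b)] For each $h$, let $\alpha=(V_\infty,V_0,V_1,V_h)$ and $\beta'=(H_\infty,H_0,H_1,H_h)$. Add a vertical quadruple $\alpha''$ and a horizontal quadruple $\beta$. Link $(\alpha,\beta)$, $(\alpha'',\beta)$ and $(\alpha'',\beta')$.
\item[(c)] Add two general vertical lines $C,C'$. Add their intersection points with every curve $G$ and with every non-special horizontal line. Assign each such point to the two curves which define it.
\end{enumerate}
By generality, the added points are pairwise distinct, and none of them is an intersection point of a special line with $C\cup C'$.

Let $\pi:Y\to S$ be the blow-up of all these points. For each curve $\Gamma$ of the configuration put
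\[
\wt\Gamma:=\pi^*\Gamma-\sum_{p\text{ assigned to }\Gamma}E_p ,
\]
where $E_p$ is the exceptional curve over $p$. This is a reduced effective divisor. The curves $\wt C$ and $\wt C'$ are disjoint smooth rational curves with the same negative self-intersection. A special $\wt H_h$ meets each of them transversally at $w=h(o)$. All other $\wt\Gamma$ are disjoint from both.

\begin{prop}\label{prop-conf}
The functor of deformations of $Y$ together with the Cartier divisors $\wt\Gamma$ is pro-represented by a power series ring over $\widehat{\mo}_{T\otimes\mb{C},o}$. In the universal deformation, $\wt H_h$ meets $\wt C$ and $\wt C'$ at $w=h$.
\end{prop}

\begin{proof}
Exceptional curves of the first kind extend uniquely over $R$ and can be blown down, and $S$ is rigid. So every $Y_R$ is the blow-up of $S\times\Spec R$ along sections lifting the given points. Line bundles lift uniquely, because $H^1(\mo_Y)=H^2(\mo_Y)=0$. Hence a lift of $\wt\Gamma$ is the same as a lift of $\Gamma$ containing the sections assigned to it. There is a unique choice of the coordinates $z,w$ which keeps $V_\infty,V_0,V_1,H_\infty,H_0,H_1$ fixed.

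Once the lines are lifted, a link lifts if and only if its two cross-ratios remain equal, and it then lifts uniquely. Thus (a) says that the positions of the $V_x$ form an $R$-point of $T$, and (b) says that $H_h$ lies at the value of $h$ on that point. Each new quadruple contributes three free parameters. Step (c) imposes no condition and contributes two more.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}\label{sec-univ}

We first put the equations of $Z$ in the form of Proposition \ref{prop-nc}. Set $a_0=1$. A \emph{cluster} is a finite list of triples $(\gamma_j,p_j,q_j)$, where $p_j,q_j$ are nilpotent functions on $T$ and each $\gamma_j$ is a positive rational multiple of one of $a_0,\dots,a_n$. Its \emph{equations} are
\begin{equation}\label{eq-cluster}
\sum_j\gamma_j\,(p_j^k-q_j^k)=0,\qquad k\ge1 .
\end{equation}

\begin{lem}\label{lem-cluster}
After replacing $T$ by a nilpotent thickening, without changing the isomorphism class of $Z$ over $\mb{A}^n$, we may assume that $Z$ is defined by the equations of finitely many clusters.
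\end{lem}

\begin{proof}
The equations of $Z$ are nilpotent elements of $\mo(T)[a_1,\dots,a_n]$, so all their coefficients are nilpotent. Suppose that one of them has a term $fa_iM$, where $M$ is a non-constant monomial in $a$ and $f^N=0$. Replace $\mo(T)$ by $\mo(T)[y]/(y^N)$, replace this term by $yM$, and add the equation $y-a_if=0$. This does not change $Z$. After finitely many such steps every equation has the form
\begin{equation}\label{eq-lin}
\sum_{i=0}^n a_if_i=0,
\end{equation}
with $f_i^N=0$ for all $i$ and some $N\ge2$.

By the Vandermonde determinant, there are rational numbers $\nu_1,\dots,\nu_{N-1}$ such that $\sum_l\nu_l\,l=1$ and $\sum_l\nu_l\,l^k=0$ for $2\le k\le N-1$. For each $i$, and each $l$ with $\nu_l\ne0$, take the triple
\[
(\nu_la_i,\ lf_i,\ 0)\ \text{ if }\nu_l>0,\qquad(-\nu_la_i,\ 0,\ lf_i)\ \text{ if }\nu_l<0 .
\]
For this cluster, the left side of \eqref{eq-cluster} is $\bigl(\sum_l\nu_l\,l^k\bigr)\sum_ia_if_i^k$. This is the left side of \eqref{eq-lin} for $k=1$, and it is zero for all $k\ge2$.
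\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Number the clusters of Lemma \ref{lem-cluster} by $e=4,5,\dots$. Add two clusters with numbers $e=2,3$, each consisting of the single triple $(1,0,0)$. To each triple $(\gamma_j,p_j,q_j)$ of cluster $e$ attach the two functions
\[
h=e+p_j\qquad\text{and}\qquad h=-e-q_j .
\]
Their values at $o$ are $e$ and $-e$. Apply \S\ref{sec-conf} to this list of functions.

\emph{The surface.} Let $X$ be obtained from $Y$ by gluing $\wt C$ to $\wt C'$ along $\tau(w)=-w$. It has normal crossings along a smooth rational curve $\Sigma$. For $k\gg0$ the ample line bundle $\pi^*\mo(k,k)(-\sum E_p)$ has the same degree on $\wt C$ and $\wt C'$. It therefore descends to $X$, and $X$ is projective. With $\rho:Y\to X$ the normalization, the sequence
\[
0\to\mo_X\to\rho_*\mo_Y\to\mo_\Sigma\to0
\]
gives $H^2(\mo_X)=0$.

\emph{The boundary.} Mark the images in $X$ of all the $\wt\Gamma$ other than $\wt C,\wt C'$. Each is isomorphic to $\wt\Gamma$, because the points $w=e$ of $\wt C$ and $\wt C'$ have distinct images, as do the points $w=-e$. Fix a small rational $\varepsilon>0$. Give the coefficient $\varepsilon\gamma_j$ to the two special divisors attached to $(\gamma_j,p_j,q_j)$, and the coefficient $\varepsilon$ to all the others. Call the resulting divisor $\Delta'(a)$.

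It meets $\Sigma$ only at the points $w=\pm e$, where its total coefficients on the two branches agree. So $m\Delta'(a)$ is Cartier whenever $m$ clears all denominators. For $\varepsilon$ small, $(X,\Delta'(a))$ is semi-log canonical for all $a\in[0,1]^n$.

Finally, mark a general member $B$ of a sufficiently ample linear system, with coefficient $\frac12$. We may assume that $B$ avoids the points $w=\pm e$ of $\Sigma$ and that $H^1(\mo_X(B))=0$. We may also assume that $K_X+\Delta'(a)+\frac12B$ is ample at the vertices of $[0,1]^n$, and hence on the whole cube. By Bertini's theorem, the pair with boundary $\Delta(a)=\Delta'(a)+\frac12B$ is stable for all rational $a\in(0,1]^n$. This defines $D_1,\dots,D_r$ and $c$. The criterion at the end of \S\ref{sec-div} applies to this pair.

\emph{Deformations of the surface.} Fix $a$ and consider a deformation in $\mc{K}_{c(a)}$ over $R$. The sheaf $\mc{T}^1_X$ is the line bundle $N_{\wt C/Y}\otimes\tau^*N_{\wt C'/Y}$ on $\Sigma$ (see \cite[\S 2]{Fr}). It has negative degree, so it has no sections. By induction on the length of $R$, the deformation $X_R$ is locally trivial.

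The automorphisms of a trivial deformation are exponentials of derivations, and these preserve both branches of $X$. So the normalizations of the local trivial models glue. Thus $X_R$ is obtained, in a unique way, from a deformation $(Y_R,\wt C_R,\wt C'_R)$ by gluing along a lift $\tau_R$ of $\tau$.

\emph{Deformations of the boundary.} Away from $\Sigma$, all the marked divisors are relative Cartier by (K2). At a point of $B\cap\Sigma$ no other marked divisor is present, so a multiple of $B_R$ is Cartier. By \eqref{eq-root}, $B_R$ itself is Cartier.

A special divisor is smooth over $R$ at its points on $\Sigma$, by Lemma \ref{lem-flat}. In the coordinates of Proposition \ref{prop-nc}, suppose that its fiber lies in $\{y=0\}$. Its completed local ring is then $R[[x]]$, in which $xy=0$ forces $y=0$. So it lies in that branch of $X_R$. It follows that all the marked divisors other than $B_R$ come from Cartier divisors $\wt\Gamma_R$ on $Y_R$. By Proposition \ref{prop-conf} we obtain an $R$-point of $T$ centered at $o$, together with free parameters.

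Conversely, take any such data, any lift $\tau_R$, and any relative Cartier divisor lifting $B$ to the glued surface. The marked divisors are then flat, hence K-flat by (K1). The only remaining condition is that $m\Delta(a)_R$ be Cartier at the points $w=\pm e$ of $\Sigma$.

\emph{The Cartier condition.} We apply Proposition \ref{prop-nc} at these points. For $e=2,3$ it gives $\tau_R(\pm2)=\mp2$ and $\tau_R(\pm3)=\mp3$. Equivalently, $\tau_R(w)=-w$.

Now let $e\ge4$, and use on the double curve the coordinate $w$ of $\wt C_R$. Near $w=e$, the special divisors on one branch meet it at $e+p_j$, and those on the other branch meet it at $e+q_j$. Near $w=-e$ they meet it at $-e-q_j$ and $-e-p_j$. At both points, the condition is therefore exactly the system \eqref{eq-cluster} for cluster $e$. Together these conditions say that the $R$-point of $T$ lies in $Z_a$.

Finally, lifting $B$ is unobstructed, since $H^2(\mo_X)=H^1(\mo_X(B))=0$. Hence the deformation functor of the pair in $\mc{K}_{c(a)}$ is formally smooth over the germ of $Z_a\otimes\mb{C}$ at $o$. This proves the theorem.
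\end{proof}

\begin{rem}
Over Artinian bases there is a converse for the $\mb{Q}$-Cartier condition. Take a deformation of a marked semi-log canonical surface over $R$, and let $\Lambda$ be the affine space of rational vectors $a$ for which $K_X+\sum a_iD_i$ is $\mb{Q}$-Cartier. At each point of $X$, Lemma \ref{lem-pic} attaches to $K_{X_R/R}+\sum a_iD_{i,R}$ an element of a free $R$-module. Its coordinates lie in $\fm$ and are affine-linear in $a\in\Lambda$. The divisor is $\mb{Q}$-Cartier over a quotient of $R$ exactly when all these coordinates vanish there. So the $\mb{Q}$-Cartier loci always form an algebraic family of subschemes of $\Spec R$, given by equations of the form \eqref{eq-lin}.
\end{rem}

\end{document}
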